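\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\I}{\mathbb I}
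\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Exact Tests for Absolute Continuity/Singularity]{Exact Tests for Absolute Continuity and Singularity of Multidimensional Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute continuity, singularity, explosion, perpetual integral, random time change, superposition principle, converse Lyapunov theorem}

\begin{abstract}
Let $P$ and $Q$ be the laws of two diffusions with diffusion coefficient $\fa$ and drifts $\fb$ and $\fb+\fa\fc$. Criens showed that $P\ll Q$ and $P\perp Q$ are decided by the explosion of a time change of $P$, provided the coefficients are locally bounded and $\langle\fc,\fa\fc\rangle$ is locally bounded away from zero. We remove these hypotheses. For arbitrary Borel coefficients with well-posed martingale problems, the mass of the absolutely continuous part of $P$ is the explosion probability of an auxiliary diffusion with one more coordinate. We also express this mass by a variational formula which involves only the coefficients. For continuous, possibly degenerate coefficients, and for measurable elliptic ones, we deduce Lyapunov tests which are necessary and sufficient. In particular, Khasminskii's test for non-explosion has a converse in both classes.
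\end{abstract}

\maketitle

\section{Introduction}

We study two possibly explosive diffusions on an open set $D\subseteq\R^d$ which share the diffusion coefficient $\fa$ and have the drifts $\fb$ and $\fb+\fa\fc$. Let $P$ and $Q$ be their laws on the infinite time horizon. We ask for conditions on the coefficients which are necessary and sufficient for $P\ll Q$ and for $P\perp Q$.

In dimension one the answer is known, see \cite{CU06,CU22,MU}. In higher dimensions there are exact integral tests for special classes, such as Fuchsian diffusions \cite{BP} and radial ones \cite{CG}.

Both properties are governed by the perpetual integral
\[
A_\theta=\int_0^\theta \ff(X_s)\,ds,\qquad \ff=\langle\fc,\fa\fc\rangle,
\]
where $\theta$ is the explosion time, see \cite{BP,CG}. Criens \cite[Theorem 2.2, Corollary 2.7]{C} proved that $A_\theta$ is distributed as the explosion time of the diffusion with coefficients $\ff^{-1}\fa$ and $\ff^{-1}\fb$. Hence $P\ll Q$ if and only if this diffusion explodes a.s., and $P\perp Q$ if and only if it is conservative. He assumes that $D=\R^d$, that $\fa$ and $\fb$ are locally bounded, and that $\ff$ is locally bounded away from zero and infinity. This excludes singular coefficients and every $\fc$ with a zero. Moreover, the explosion problem remains to be solved, and the usual Lyapunov and integral tests for it are only sufficient.

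We improve this result in three steps.
\begin{enumerate}
\item The explosion criterion holds for \emph{all} Borel coefficients for which the two martingale problems are well-posed, once the auxiliary diffusion carries the original time as an additional coordinate (Theorem \ref{thm:tc}).
\item In the same generality, the mass of the singular part of $P$ is the least amount of mass which a solution of the Fokker--Planck equation must lose in order to integrate $\ff$ (Theorem \ref{thm:flow}).
\item If the coefficients are continuous, or measurable, locally bounded and elliptic, both properties are characterized by differential inequalities (Theorems \ref{thm:dual} and \ref{thm:lyap}). For instance, let $\fa,\fb,\fc$ be continuous, with $\fa$ possibly degenerate, and let $L$ be the generator of $P$. Then $P\perp Q$ for all initial values if and only if there is a $V\in C^\infty(D)$ with
\[
V(y)\to\infty\ \text{ as $y$ leaves the compact subsets of $D$},\qquad LV<\langle\fc,\fa\fc\rangle .
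\]
This equivalence needs no uniqueness assumption.
\end{enumerate}
The tests ask for measures or functions; they are not closed-form integrals as in dimension one. For absolute continuity the test functions are allowed to depend on a compact set, and we show that the natural global version is false. As applications we obtain a converse to Khasminskii's test, a stability theorem, and exact criteria for martingale measures in markets whose volatility may vanish.

We next describe related work and the origin of our tools. Bayraktar and Xing \cite{BX} recently gave exact conditions for the martingale property on finite horizons. They take $\fa$ continuous and positive definite in $D$, with structural assumptions at the boundary and at infinity, and they use Lyapunov functions as one-sided tests. Finiteness of perpetual integrals has been characterized through Green measures and avoidable sets in \cite{BDK,GH}; those criteria require the potential theory of the process. Converses to the Lyapunov test of \cite{Kh} are known for ordinary differential equations \cite{AS} and on Riemannian manifolds \cite{MV}. We know of none for degenerate diffusions with merely continuous coefficients, or for measurable coefficients without uniqueness.

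The time change in Theorem \ref{thm:tc} is a modification of the one in \cite{C}, and the exceptional set $N$ is modelled on the one of Engelbert and Schmidt \cite{ES}. Theorem \ref{thm:flow} resembles Lyons' flow criterion for transience \cite{Ly}. It rests on an embedding lemma in the spirit of Rost \cite{Ro}, which we derive from the superposition principle \cite{Tr} and the interpolation of Dacorogna and Moser, as used for deterministic flows in \cite{Sa}. Duality between occupation measures and smooth subsolutions is a known device in stochastic control \cite{BB,FV}, and gluing by regularized minima is in the spirit of Richberg \cite{Ri}.

Section \ref{sec:main} contains the results, Section \ref{sec:appl} the applications and Section \ref{sec:pf} the proofs. Some standard facts are collected in Appendix \ref{app}.

\section{Main Results}\label{sec:main}

Let $D\subseteq\R^d$ be open and let $D_\Delta=D\cup\{\Delta\}$ be its one-point compactification. The space $\Omega$ consists of the continuous paths $\R_+\to D_\Delta$ which stay in $\Delta$ after the first hitting time $\theta$ of $\Delta$. It carries the coordinate process $X$ and the right-continuous canonical filtration $(\cF_t)_{t\ge0}$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices. Let $\fb\colon D\to\R^d$, $\fa\colon D\to\R^{d\times d}$ and $\ff\colon D\to\R_+$ be Borel, with $\fa$ symmetric and non-negative definite, and put $\fn\triangleq1+|\fa|+|\fb|$.

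\begin{definition}\label{def:mp}
A probability measure $P$ on $\Omega$ solves the \emph{martingale problem} MP $(\fa,\fb,x)$ if $P$-a.s. $X_0=x$ and $\int_0^t\fn(X_s)ds<\infty$ for all $t<\theta$, and if
\[
M\triangleq X-X_0-\int_0^\cdot\fb(X_s)ds
\]
is a local $P$-martingale on $[0,\theta)$ with quadratic variation $\int_0^\cdot\fa(X_s)ds$. The set of solutions is denoted by $\cP_x$. The MP $(\fa,\fb)$ is \emph{well-posed} if $\cP_x=\{P_x\}$ is a singleton for every $x\in D$.
\end{definition}

For $D=\R^d$ and locally bounded coefficients this agrees with the definition in \cite{C}. We make one standing assumption:
\begin{enumerate}
\item[(S)] $\cP_x\neq\emptyset$ for every $x\in D$.
\end{enumerate}
Set
\[
A_t\triangleq\int_0^{t\wedge\theta}\ff(X_s)ds,\qquad
\sigma\triangleq\inf(t\colon A_t=\infty)\wedge\theta,\qquad
m(x)\triangleq\sup_{P\in\cP_x}P(A_\theta<\infty).
\]
We work on the space-time domain $G\triangleq D\times\R$, whose points are written $z=(y,r)$, with the operators
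\[
L\triangleq\langle\fb,\nabla\rangle+\tfrac12\tr(\fa\nabla^2),\qquad \cL\triangleq\partial_r+L .
\]
Here $\nabla$ acts on $y$, and functions on $D$ are regarded as functions on $G$.

Let $N\triangleq\{x\in D\colon P_x(\sigma=0)=1\}$ if the MP $(\fa,\fb)$ is well-posed, and $N\triangleq\emptyset$ otherwise. Define coefficients on $G$ by
\[
\gamma(y,r)\triangleq\frac{\I_{\{y\notin N\}}}{\ff(y)+e^{-r}},\qquad
\fa^\circ\triangleq\gamma\begin{pmatrix}\fa&0\\0&0\end{pmatrix},\qquad
\fb^\circ\triangleq\gamma\begin{pmatrix}\fb\\1\end{pmatrix}.
\]

\begin{theorem}\label{thm:tc}
There is a measurable process $Y$ on $\Omega$, with continuous paths in $G_\Delta$ which are absorbed in $\Delta$, such that the following hold:
\begin{enumerate}
\item[\textup{(i)}] The explosion time of $Y$ is $\theta(Y)=A_\theta+1-e^{-\theta}$.
\item[\textup{(ii)}] If the MP $(\fa,\fb)$ is well-posed, then $P^\circ_x\triangleq P_x\circ Y^{-1}$ is the unique solution to the MP $(\fa^\circ,\fb^\circ,(x,0))$. In particular, $m(x)=P_x^\circ(\theta<\infty)$.
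\item[\textup{(iii)}] Without well-posedness, $P\circ Y^{-1}$ solves this MP for every $P\in\cP_x$ with $P(\sigma=\theta)=1$.
\end{enumerate}
\end{theorem}

If $\ff$ is locally bounded, then $\sigma=\theta$ and $N=\emptyset$. The next proposition says when the additional coordinate can be dropped. Its last two assertions contain the identity in law from \cite[Theorem 2.2]{C}.

\begin{proposition}\label{prop:same}
Let $P\in\cP_x$ satisfy $P(\sigma=\theta)=1$ and
\begin{equation}\label{eq:escape}
P\text{-a.s.}\quad \lim_{t\uparrow\theta}X_t=\Delta\ \text{ on }\{A_\theta<\infty\}.
\end{equation}
Then there is a continuous $h\colon D\to(0,\infty)$ such that, with $\fg\triangleq\ff+h$, a time change of $X$ solves the MP $(\fg^{-1}\fa,\fg^{-1}\fb,x)$ and a.s. explodes exactly on $\{A_\theta<\infty\}$. If $\ff>0$, one may take $h=0$, and the explosion time is then $A_\theta$. Condition \eqref{eq:escape} holds whenever $\ff>0$ and $\fn/\ff$ is locally bounded.
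\end{proposition}

Condition \eqref{eq:escape} is also necessary, since a time change of $X$ can explode only if $X$ tends to $\Delta$. It fails, for example, for $D=\R$, $\fa(y)=\ff(y)=y^2$, $\fb=0$ and $x=1$, where $X$ tends to zero exponentially fast.

We turn to analytic descriptions of $m$. The first one needs no assumption beyond (S).

\begin{definition}
A \emph{flow from $x$} is a pair $(\mu,\nu)$ of non-negative Borel measures on $G$ such that $\nu$ is finite, $\fn$ is locally $\mu$-integrable, and
\begin{equation}\label{eq:flow}
\int\cL\phi\,d\mu=\int\phi\,d\nu-\phi(x,0)\qquad\text{for all }\phi\in C_c^\infty(G).
\end{equation}
Its \emph{energy} is $\int\ff\,d\mu$ and its \emph{loss} is $\nu(G)$.
\end{definition}

Thus $\mu$ solves the Fokker--Planck equation with a unit source at $(x,0)$ and the sink $\nu$.

\begin{theorem}\label{thm:flow}
For every $x\in D$,
\[
1-m(x)=\inf\big\{\nu(G)\colon(\mu,\nu)\text{ is a flow from $x$ with finite energy}\big\}.
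\]
\end{theorem}

For the dual descriptions we impose one of the following conditions:
\begin{enumerate}
\item[(R1)] $\fa$, $\fb$ and $\ff$ are continuous.
\item[(R2)] $\fa$, $\fb$ and $\ff$ are locally bounded, and $\det\fa$ is locally bounded away from zero.
\end{enumerate}
For $D=\R^d$ each of them implies (S), see \cite[Proposition A.1]{C}. Neither implies uniqueness. Under (R1) we set $\cC\triangleq C_c^\infty(G)$. Under (R2) we fix $p\in(d+2,\infty)$ and let $\cC$ be the space of compactly supported $\phi$ with $\phi,\partial_r\phi,\nabla\phi,\nabla^2\phi\in L^p(G)$. In this case $\phi$ and $\nabla\phi$ are continuous by Sobolev embedding, and differential inequalities are meant almost everywhere.

\begin{theorem}\label{thm:dual}
Assume \textup{(R1)} or \textup{(R2)} and let $x\in D$.
\begin{enumerate}
\item[\textup{(i)}] We have $1-m(x)=\lim_{\lambda\downarrow0}s_\lambda(x)$, where
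\[
s_\lambda(x)\triangleq\sup\{W(x,0)\colon W\in\cC,\ 0\le W\le1,\ \cL W\ge-\lambda\ff\}.
\]
\item[\textup{(ii)}] If the MP $(\fa,\fb)$ is well-posed, then for every $\lambda>0$
\[
E^{P_x}\big[e^{-\lambda A_\theta}\big]=\inf_K\ \sup\{\phi(x,0)\colon\phi\in\cC,\ \phi\le1\text{ and }\cL\phi\ge\lambda\ff\phi\text{ on }K\},
\]
where $K$ runs through the compact subsets of $G$ which contain $(x,0)$.
\end{enumerate}
\end{theorem}

Divergence of $A_\theta$ for all initial values is always certified by one time-independent function.

\begin{theorem}\label{thm:lyap}
Assume \textup{(R1)} or \textup{(R2)}. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $P(A_\theta=\infty)=1$ for all $x\in D$ and $P\in\cP_x$.
\item[\textup{(b)}] There are a function $V\ge0$, of class $C^\infty(D)$ under \textup{(R1)} and $W^{2,p}_{\rm loc}(D)$ under \textup{(R2)}, and a continuous $h\colon D\to(0,\infty)$ such that
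\begin{equation}\label{eq:lyap}
\lim_{y\to\Delta}V(y)=\infty,\qquad LV\le\ff-h .
\end{equation}
\end{enumerate}
\end{theorem}

To return to absolute continuity, fix a Borel function $\fc\colon D\to\R^d$ and let $\cQ_x$ be the set of solutions to the MP $(\fa,\fb+\fa\fc,x)$. The following is a variant of well-known results, see \cite{BP,CG} and \cite[Chapter IV]{JS}. We include a proof, as we assume neither local boundedness nor uniqueness.

\begin{proposition}\label{prop:leb}
Let $\ff=\langle\fc,\fa\fc\rangle$ and $P\in\cP_x$.
\begin{enumerate}
\item[\textup{(i)}] $P(\,\cdot\cap\{A_\theta=\infty\})\perp Q$ for every $Q\in\cQ_x$.
\item[\textup{(ii)}] If $\cQ_y\ne\emptyset$ for all $y\in D$, then $P(\,\cdot\cap\{A_\theta<\infty\})\ll Q$ for some $Q\in\cQ_x$.
\end{enumerate}
\end{proposition}

So, if both MPs have solutions for all initial values, $m(x)=0$ means that every $P\in\cP_x$ is singular to every $Q\in\cQ_x$. Under uniqueness, the preceding results combine to the following.

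\begin{corollary}\label{cor:main}
Let $\fa,\fb,\fc$ be Borel, let $\ff=\langle\fc,\fa\fc\rangle$, and suppose that the MPs $(\fa,\fb)$ and $(\fa,\fb+\fa\fc)$ are well-posed, with solutions $P_x$ and $Q_x$. Then the $Q_x$-absolutely continuous part of $P_x$ has mass $m(x)=P^\circ_x(\theta<\infty)$.
\begin{enumerate}
\item[\textup{(i)}] Statements \textup{(a) -- (c)} are equivalent. Under \textup{(R1)} or \textup{(R2)} they are also equivalent to \textup{(d)}.
\begin{enumerate}
\item[\textup{(a)}] $P_x\ll Q_x$.
\item[\textup{(b)}] $P_x^\circ(\theta<\infty)=1$.
\item[\textup{(c)}] There are flows from $x$ with finite energy and arbitrarily small loss.
\item[\textup{(d)}] For every $\eps>0$ there is a $\lambda>0$ such that for every compact $K\subset G$ some $\phi\in\cC$ satisfies $\phi(x,0)>1-\eps$, and $\phi\le1$ and $\cL\phi\ge\lambda\ff\phi$ on $K$.
\end{enumerate}
\item[\textup{(ii)}] Statements \textup{(a) -- (c)} are equivalent. Under \textup{(R1)} or \textup{(R2)} they are also equivalent to \textup{(d)}, and they hold for all $x$ if and only if there are $V$ and $h$ as in Theorem \ref{thm:lyap}.
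\begin{enumerate}
\item[\textup{(a)}] $P_x\perp Q_x$.
\item[\textup{(b)}] $P_x^\circ(\theta=\infty)=1$.
\item[\textup{(c)}] Every flow from $x$ with finite energy has loss at least one.
\item[\textup{(d)}] $s_\lambda(x)=1$ for all $\lambda>0$.
\end{enumerate}
\end{enumerate}
\end{corollary}

One would like to use a single function on $G$ in (i.d). This is impossible, even for real analytic coefficients.

\begin{example}
Let $D=\R^2$, $\fa=\operatorname{diag}(1,0)$, $\fb=(1,0)$ and $\fc(y)=(y_2\exp(-y_1^2y_2^6),0)$. Under $P_x$ we have $X_t=(x_1+t+B_t,x_2)$ for a Brownian motion $B$. Hence $A_\theta<\infty$ a.s. and $P_x\ll Q_x$ for every $x$. For $x=(0,s)$ with $s>0$,
\[
A_\theta=\frac1s\int_0^\infty\exp\big(-2(t+s^3B_{t/s^3})^2\big)dt,
\]
which tends to infinity a.s. as $s\downarrow0$, by Fatou's lemma. Let $\phi\in C^2(G)$ satisfy $\phi\le1$ and $\cL\phi\ge\lambda\ff\phi$ everywhere. It\^o's formula gives $\phi(x,0)\le E^{P_x}[e^{-\lambda A_\theta}]$ for all $x$. By continuity, $\phi(x,0)\le0$ at $x=(0,0)$.
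\end{example}

\section{Three Applications}\label{sec:appl}

\subsection{A Converse to Khasminskii's Test}
For $\ff=1$ we have $A_\theta=\theta$.

\begin{corollary}\label{cor:kh}
Assume \textup{(R1)} or \textup{(R2)} with $\ff=1$. All solutions to the MP $(\fa,\fb,x)$ are conservative for all $x\in D$ if and only if there is a function $V\ge0$, of the class stated in Theorem \ref{thm:lyap}, with $V(y)\to\infty$ as $y\to\Delta$ and $LV\le1$.
\end{corollary}
\begin{proof}
Necessity is immediate from Theorem \ref{thm:lyap}. For sufficiency apply it to $V/2$ and $h=1/2$.
\end{proof}

The function $\tilde V=V+1$ satisfies the classical condition $L\tilde V\le\tilde V$.

\begin{example}
Under (R2) the Sobolev class cannot be replaced by $C^2$. Let $D=\R$, $\fa=1$ and $\fb(y)=y^3\I_O(y)$, where $O$ is open and dense and $\int_O|y|^3dy<\infty$. The diffusion is recurrent, because $\fb$ is integrable. If $V\in C^2(\R)$ satisfies $LV\le1$ a.e., then $\frac12V''+y^3V'\le1$ on $O$, and so everywhere. If also $V\ge0$ and $V\to\infty$, the equation $dX=X^3dt+dB$ would be conservative, contrary to Feller's test.
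\end{example}

\subsection{Stability of Singularity and Non-Explosion}
The inequality in \eqref{eq:lyap} is strict. Hence it survives small perturbations, including those which change the rank of $\fa$ or destroy uniqueness.

\begin{corollary}
Assume \textup{(R1)} and $m\equiv0$. There is a continuous $\delta\colon D\to(0,\infty)$ with the following property. If Borel coefficients $\tilde\fa,\tilde\fb$ and $\tilde\ff\ge0$ satisfy $|\tilde\fa-\fa|+|\tilde\fb-\fb|+|\tilde\ff-\ff|\le\delta$, then $\int_0^\theta\tilde\ff(X_s)ds=\infty$ a.s. under every solution to the MP $(\tilde\fa,\tilde\fb,x)$, for every $x$.
\end{corollary}
\begin{proof}
Take $V$ and $h$ from Theorem \ref{thm:lyap} and set $\delta\triangleq\frac12h/(1+|\nabla V|+|\nabla^2V|)$. Then \eqref{eq:lyap} holds for the perturbed coefficients with $h/2$ in place of $h$. For smooth $V$, the proof of (b) $\Rightarrow$ (a) in Section \ref{sec:pflyap} uses only It\^o's formula, and so it applies.
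\end{proof}

\subsection{Martingale Measures with Vanishing Volatility}
Let $D=\R^d$, let $\fa$ be continuous and let $e_i$ be the $i$-th unit vector. Suppose that the MPs $(\fa,0)$ and $(\fa,\fa e_i)$ are well-posed, with solutions $Q_x$ and $P_x$, and that every $Q_x$ is conservative. Consider the price process $S\triangleq\exp(X^i-x^i-\frac12[X^i,X^i])$. This is the model of \cite[Section 3.3]{C}, where $\fa$ has to be positive definite. It corresponds to $\fb=\fa e_i$, $\fc=-e_i$ and $\ff=\fa_{ii}$.

\begin{corollary}
\begin{enumerate}
\item[\textup{(i)}] $S$ is a uniformly integrable $Q_x$-martingale if and only if one of \textup{(i.b) -- (i.d)} in Corollary \ref{cor:main} holds.
\item[\textup{(ii)}] $S$ is a $Q_x$-martingale for all $x$ if and only if there is a non-negative $V\in C^\infty(\R^d)$ with $V(y)\to\infty$ as $|y|\to\infty$ and $\frac12\tr(\fa\nabla^2V)+\langle\fa e_i,\nabla V\rangle\le1$.
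\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Proposition 2.6]{C}, which needs no lower bound on $\ff$, the process $S$ is a uniformly integrable martingale if and only if $P_x(A_\theta<\infty)=1$. This gives (i). Girsanov's theorem, applied up to the exit times from balls, and uniqueness yield $E^{Q_x}[S_t]=P_x(\theta>t)$; see also \cite{CFY}. So (ii) follows from Corollary \ref{cor:kh}.
\end{proof}

\section{Proofs}\label{sec:pf}

We use the terminology of Appendix \ref{app}. Let $D_n$ be relatively compact open subsets of $D$ with $\overline D_n\subset D_{n+1}$ and union $D$. Put
\[
\tau_n\triangleq\inf(t\colon A_t>n)\wedge\theta .
\]
As $A$ is left-continuous, $A_{\tau_n}\le n$. Moreover, $\tau_n=\theta$ on $\{A_\theta\le n\}$. We often use that \emph{every} path $(X_t,t)$ tends to $\Delta$ in $G_\Delta$ as $t\uparrow\theta$.

\subsection{Proofs of Theorem \ref{thm:tc} and Proposition \ref{prop:same}}

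\begin{lemma}\label{lem:w}
Let $\eta$ be a random measure on $D$ or $G$ which is a.s. finite on compact sets. There is a continuous function $w>0$ such that $\int w\,d\eta<\infty$ a.s.
\end{lemma}
\begin{proof}
Let $(\chi_n)$ be a locally finite continuous partition of unity with compact supports. Choose $\eps_n>0$ such that $\eps_n\int\chi_nd\eta>2^{-n}$ has probability at most $2^{-n}$. By the Borel--Cantelli lemma, $w\triangleq\sum\eps_n\chi_n$ has the required property.
\end{proof}

The next lemma undoes a time change.

\begin{lemma}\label{lem:undo}
Let $Z=(Z',R)$ be a continuous adapted $G_\Delta$-valued process which starts at $(x,0)$ and is absorbed in $\Delta$ at time $\zeta$. Let $\kappa\ge0$ be progressive and zero after a deterministic time $t_0$. Suppose that on $[0,\zeta)$ we have $\int_0^\cdot\kappa_s\fn(Z'_s)ds<\infty$ and $R=\int_0^\cdot\kappa_sds$, and that $Z'-\int_0^\cdot\kappa_s\fb(Z_s')ds$ is a local martingale with quadratic variation $\int_0^\cdot\kappa_s\fa(Z'_s)ds$. Then there is a solution process $\xi$ from $x$, on an extension of the probability space, such that
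\[
Z_t=(\xi_{R_t},R_t),\qquad t<\zeta .
\]
Moreover, $\tau\triangleq R_{\zeta-}$ is a stopping time for the filtration of $\xi$, with $\tau=\theta(\xi)$ on $\{\zeta<\infty\}$ and $\tau<\theta(\xi)$ on $\{\zeta=\infty\}$.
\end{lemma}
\begin{proof}
Almost surely, $Z'$ is constant on each interval on which $R$ is constant. Set $J_u\triangleq\inf(t<\zeta\colon R_t>u)\wedge\zeta\wedge t_0$ and $\xi_u\triangleq Z'_{J_u}$, where $Z'\triangleq\Delta$ on $[\zeta,\infty)$. Then $Z'_t=\xi_{R_t}$ for $t<\zeta$, and $\{\tau\le u\}=\{J_u=\zeta\wedge t_0\}$.

On $\{\zeta=\infty\}$ we have $\tau<\infty$ and $\xi_\tau=Z'_{t_0}\in D$. On $\{\zeta<\infty\}$ we have $R_t<\tau$ for $t<\zeta$, and either $\tau=\infty$ or $Z'_{\zeta-}=\Delta$. In all cases $\xi$ is continuous in $D_\Delta$. By the time change theorems \cite[Propositions V.1.4, V.1.5]{RY}, $\xi$ is a solution up to $\tau$ for the filtration time-changed by $J$. Extend it by Lemma \ref{lem:std}.
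\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tc}]
The map $T_t\triangleq A_t+1-e^{-t}$ is a strictly increasing continuous bijection from $[0,\sigma]$ onto $[0,T_\sigma]\subseteq[0,\infty]$. Let $C$ be its inverse, extended by $C_u\triangleq\sigma$ for $u>T_\sigma$. Each $C_u$ is a stopping time. Define
\[
Y_u\triangleq(X_{C_u},C_u)\ \text{ if }C_u<\theta,\qquad Y_u\triangleq\Delta\ \text{ otherwise}.
\]
Every path of $Y$ is continuous. It explodes if and only if $\sigma=\theta$ and $T_\sigma<\infty$, that is, if and only if $A_\theta<\infty$. It then does so at time $T_\theta$. This proves (i).

We claim that in the situations of (ii) and (iii), a.s.
\begin{equation}\label{eq:N}
X_t\notin N\text{ for all }t<\sigma,\qquad X_\sigma\in N\text{ on }\{\sigma<\theta,\ A_\sigma<\infty\}.
\end{equation}
In (iii) this is trivial. In (ii), the set $N$ is Borel and $X$ is strong Markov by Lemma \ref{lem:std}. If the first statement failed, the optional section theorem would give a stopping time $\tau$ such that $\{\tau<\sigma,X_\tau\in N\}$ has positive probability. On this event $A$ is a.s. infinite immediately after $\tau$, which contradicts $\tau<\sigma$. On $\{\sigma<\theta,A_\sigma<\infty\}$ the path shifted by $\sigma$ satisfies $\sigma=0$. So the second statement follows from the strong Markov property at $\sigma$.

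Next, we show that a.s.
\begin{equation}\label{eq:C}
C_u=\int_0^u\gamma(Y_v)dv,\qquad u<\theta(Y).
\end{equation}
For $u\le T_\sigma$ the right-hand side equals $\int_0^{C_u}\gamma(X_t,t)dT_t=C_u$, by the first part of \eqref{eq:N}. If $T_\sigma<\theta(Y)$, both sides are constant after $T_\sigma$, by the second part. By optional stopping, $M_{C}$ is a local martingale on $[0,\theta(Y))$ for $(\cF_{C_u})_{u\ge0}$, with quadratic variation $\int_0^{C}\fa(X_t)dt$. Substituting \eqref{eq:C} in this integral and in $\int_0^C\fb(X_t)dt$ shows that the law of $Y$ solves the MP $(\fa^\circ,\fb^\circ,(x,0))$.

It remains to prove uniqueness in (ii). Let $Z=(Z',R)$ be the coordinate process under any solution, and let $\eta_n$ be the minimum of $n$ and the exit time from $D_n\times(-n,n)$. Apply Lemma \ref{lem:undo} to $Z_{\cdot\wedge\eta_n}$ with $\kappa=\gamma(Z)\I_{[0,\eta_n]}$. We obtain a process $\xi$ with law $P_x$ such that $Z_u=(\xi_{R_u},R_u)$ for $u\le\eta_n$. For these $u$,
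\[
A_{R_u}(\xi)+1-e^{-R_u}=\int_0^u\big(\ff(Z'_v)+e^{-R_v}\big)\gamma(Z_v)dv=\int_0^u\I_{\{Z'_v\notin N\}}dv\le u .
\]
Hence $R_u\le\sigma(\xi)$. As long as $R_u<\sigma(\xi)$, the last inequality is an equality by \eqref{eq:N}, and so $R_u=C_u(\xi)$. If $R$ reaches $\sigma(\xi)$, then by continuity it does so at time $T_\sigma(\xi)$, and $R$ and $C(\xi)$ are both constant afterwards. Thus $Z=Y(\xi)$ on $[0,\eta_n]$. So the given solution and $P_x^\circ$ induce the same law for the path stopped at $\eta_n$. Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:same}]
By Lemma \ref{lem:w} there is a continuous $h>0$ with $\int_0^\theta h(X_s)ds<\infty$ a.s. on $\{X_{\theta-}=\Delta\}$. If $\ff>0$, we may take $h=0$ instead. By \eqref{eq:escape}, a.s.
\[
\Big\{\int_0^\theta\fg(X_s)ds<\infty\Big\}=\{A_\theta<\infty\}\subseteq\{X_{\theta-}=\Delta\}.
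\]
So the time change of $X$ by the inverse of $\int_0^\cdot\fg(X_s)ds$ is a.s. continuous in $D_\Delta$ and explodes at time $\int_0^\theta\fg(X_s)ds$. It solves the asserted MP by the argument following \eqref{eq:C}.

Now let $\fn/\ff$ be locally bounded and $\phi\in C_c^\infty(D)$. The total variation of the drift of $\phi(X)$, and its quadratic variation, are at most a constant times $A_\theta$. Hence $\phi(X_t)$ converges a.s. on $\{A_\theta<\infty\}$ as $t\uparrow\theta$. Using countably many $\phi$, we see that $X_t$ converges in $D_\Delta$ on this set. A limit in $D$ would force $\theta=\infty$ and $A_\theta=\infty$, since $1/\ff$ is locally bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
We use the superposition principle in the form of \cite[Theorem 2.5]{Tr}. Let $(\pi_t)_{t\in[0,1]}$ be a weakly continuous family of probability measures on $\R^k$. Suppose that it solves, in the sense of distributions, the Fokker--Planck equation with Borel diffusion coefficient $\alpha_t$ and drift $\beta_t$, and that $\int_0^1\int(|\alpha_t|+|\beta_t|)d\pi_tdt<\infty$. Then the martingale problem for $(\alpha,\beta)$ has a solution on $C([0,1],\R^k)$ with marginals $\pi_t$.

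The following lemma is the key step. It shows that every flow essentially dominates a stopped solution.

\begin{lemma}\label{lem:embed}
Let $(\mu,\nu)$ be a flow from $x$ with $\nu(G)\le1$, and let $\eps>0$. There are a solution process $\xi$ from $x$, a stopping time $\tau\le\theta(\xi)$ and a measure $\nu'$ of mass at most $\eps$ such that for all Borel sets $B\subseteq G$
\[
E\Big[\int_0^\tau\I_B(\xi_s,s)ds\Big]\le\mu(B),\qquad
P\big(\tau<\theta(\xi),\ (\xi_\tau,\tau)\in B\big)\le\nu(B)+\nu'(B).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: An embedding which makes the coefficients integrable.} Let $(\chi_n)$ be a locally finite smooth partition of unity on $G$ with compact supports, and put $\Phi_n(z)\triangleq\chi_n(z)(z,1)\in\R^{d+2}$. Choose $\eps_n>0$ such that
\begin{equation}\label{eq:sum}
\sum_n\eps_n\Big(\|\Phi_n\|_\infty+\|\cL\Phi_n\|_{L^1(\mu)}+\|\nabla\Phi_n\,\fa^{1/2}\|_{L^2(\mu)}\Big)<\infty .
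\end{equation}
Set $\Phi\triangleq\sum\eps_n\Phi_n$ on $G$ and $\Phi(\Delta)\triangleq0$. Then $\Phi$ is continuous on $G_\Delta$ and smooth on $G$, where its last coordinate is positive. On $G$ it has the smooth left inverse $\Psi(q)\triangleq(q_1,\dots,q_{d+1})/q_{d+2}$. So $\Phi$ is a homeomorphism of $G_\Delta$ onto a compact set.

By \eqref{eq:sum}, the functions $\beta\triangleq\cL\Phi$ and $\alpha\triangleq\nabla\Phi\,\fa\,\nabla\Phi^\top$ are $\mu$-integrable. For smooth $F$ we have
\begin{equation}\label{eq:chain}
\cL(F\circ\Phi)=\langle\beta,\nabla F(\Phi)\rangle+\tfrac12\tr\big(\alpha\nabla^2F(\Phi)\big).
\end{equation}
Equation \eqref{eq:flow} holds for $F(\sum_{k\le n}\eps_k\Phi_k)-F(0)\in C_c^\infty(G)$. By \eqref{eq:sum} and dominated convergence it also holds for $\phi=F\circ\Phi-F(0)$.

\emph{Step 2: Interpolation.} Choose a continuous $w>0$ such that $\nu'\triangleq w\mu$ has mass at most $\eps$. For $t\in[0,1]$ define a measure on $G_\Delta$ by
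\[
\pi_t\triangleq(1-t)\delta_{(x,0)}+t\nu+t(1-\nu(G))\delta_\Delta+\nu' .
\]
Its mass $m_0\triangleq1+\nu'(G)$ does not depend on $t$, and $\mu\ll\pi_t$. Let $\kappa_t\triangleq d\mu/d\pi_t$, with $\kappa_t(\Delta)=0$. Expressing all measures by densities with respect to $\delta_{(x,0)}+\nu+\nu'$ gives a jointly Borel version. By Step 1,
\[
\frac d{dt}\int F\circ\Phi\,d\pi_t=\int\phi\,d\nu-\phi(x,0)=\int\cL\phi\,d\mu=\int_G\kappa_t\,\cL(F\circ\Phi)\,d\pi_t .
\]
In view of \eqref{eq:chain}, the images of $\pi_t/m_0$ under $\Phi$ solve the Fokker--Planck equation with coefficients $(\kappa_t\alpha)\circ\Phi^{-1}$ and $(\kappa_t\beta)\circ\Phi^{-1}$, extended by zero outside $\Phi(G)$. These are integrable, because $\kappa_t\pi_t=\mu$. The superposition principle gives a continuous process with these coefficients and marginals. It stays in the compact set $\Phi(G_\Delta)$, and so it is of the form $\Phi(Z)$ for a continuous $G_\Delta$-valued process $Z$.

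\emph{Step 3: Conditioning.} The event $\{Z_0=(x,0)\}$ has probability at least $1/m_0$. Condition on it. The martingale property is preserved, and now the law of $Z_t$ is at most $\pi_t$. Let $\zeta$ be the first time in $[0,1]$ at which $Z=\Delta$, with $\zeta=\infty$ if there is none, and stop $Z$ at $\zeta\wedge1$. Then
\begin{equation}\label{eq:occ}
E\Big[\int_0^{\zeta\wedge1}\kappa_t(Z_t)\I_B(Z_t)dt\Big]\le\int_0^1\int_B\kappa_t\,d\pi_t\,dt=\mu(B).
\end{equation}
Apply It\^o's formula to $Z=\Psi(\Phi(Z))$ on $[0,\zeta)$. By \eqref{eq:chain} and \eqref{eq:occ}, $Z$ satisfies the assumptions of Lemma \ref{lem:undo} with the rate $\kappa_t(Z_t)\I_{\{t\le1\}}$. Take $\xi$ and $\tau$ from that lemma. The first claim is \eqref{eq:occ} after the substitution $s=R_t$. On $\{\tau<\theta(\xi)\}=\{\zeta=\infty\}$ we have $(\xi_\tau,\tau)=Z_1$. Since $\pi_1=\nu+\nu'$ on $G$, the second claim follows.
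\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $(\mu,\nu)$ be a flow with finite energy. We show that $1-m(x)\le\nu(G)$, and may assume $\nu(G)\le1$. In Lemma \ref{lem:embed} we have $E[A_\tau(\xi)]\le\int\ff\,d\mu<\infty$. Therefore
\[
1-m(x)\le P(A_\theta(\xi)=\infty)\le P(\tau<\theta(\xi))\le\nu(G)+\eps .
\]

Conversely, let $P\in\cP_x$. By Lemma \ref{lem:w} there is a continuous $w>0$ on $G$ such that $H_t\triangleq\int_0^{t\wedge\theta}w(X_s,s)\fn(X_s)ds$ satisfies $H_\theta<\infty$ a.s. Put $\tau\triangleq\inf(t\colon A_t+H_t>n)\wedge\theta$ and
\[
\mu(B)\triangleq E^P\Big[\int_0^\tau\I_B(X_s,s)ds\Big],\qquad
\nu(B)\triangleq P\big(\tau<\theta,\ (X_\tau,\tau)\in B\big).
\]
Then $\int(\ff+w\fn)d\mu\le n$. For $\phi\in C_c^\infty(G)$, the local martingale $\phi(X_t,t)-\int_0^t\cL\phi(X_s,s)ds$ is bounded up to $\tau$, and $\phi(X_t,t)\to0$ as $t\uparrow\theta$. This yields \eqref{eq:flow}. So $(\mu,\nu)$ is a flow with finite energy. Its loss is at most $P(A_\theta+H_\theta>n)$, which tends to $P(A_\theta=\infty)$ as $n\to\infty$.
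\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}
Under (R2), It\^o's formula holds for functions in $\cC$ and in $W^{2,p}_{\rm loc}(D)$, and $(X_t,t)$ spends no time in Lebesgue null sets. These are Krylov's formula and estimate \cite[Sections 2.2, 2.10]{Kr}, applied up to the exit times from $D_n$. We need two further lemmas. The first is a form of the Lagrange multiplier rule.

\begin{lemma}\label{lem:hb}
Let $\cV$ be an ordered vector space, and let $\cK\subseteq\cV$ be convex with $\cK-\cV_+\subseteq\cK$. Let $\Lambda\colon\cC\to\cV$ and $\ell\colon\cC\to\R$ be linear. Suppose that $\beta\triangleq\sup\{\ell(\phi)\colon\Lambda\phi\in\cK\}<\infty$, and that for every $v\in\cV$ there are $\delta>0$ and $\phi\in\cC$ with $\Lambda\phi-\delta v\in\cK$. Then there is a positive linear functional $\Gamma$ on $\cV$ with $\ell=\Gamma\circ\Lambda$ and $\Gamma\le\beta$ on $\cK$.
\end{lemma}
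\begin{proof}
The function $\Theta(v)\triangleq\sup\{\ell(\phi)\colon\Lambda\phi-v\in\cK\}$ is concave, it exceeds $-\infty$ on an absorbing set, and $\Theta(0)=\beta$. By the Hahn--Banach theorem there is a linear $\Gamma$ with $\Theta\le\beta+\Gamma$. For $\phi\in\cC$ and $k\in\cK$ we get
\[
\ell(\phi)\le\Theta(\Lambda\phi-k)\le\beta+\Gamma(\Lambda\phi)-\Gamma(k).
\]
Since $\cC$ is a vector space, $\ell=\Gamma\circ\Lambda$ and $\Gamma(k)\le\beta$. As $\Gamma$ is bounded above on $k-\cV_+$, it is positive.
\end{proof}

Let $\mathcal B\triangleq C_c(G)$ under (R1). Under (R2), let $\mathcal B$ be the space of compactly supported functions in $L^p(G)$. In both cases $\cL$ maps $\cC$ to $\mathcal B$, and every positive linear functional on $\mathcal B$ is given by a Radon measure. For (R2), recall that positive functionals on $L^p(K)$ are continuous.

\begin{lemma}\label{lem:slater}
For every $v\in\mathcal B$ there is a $\psi\in\cC$ such that $\cL\psi+v$ is bounded from below.
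\end{lemma}
\begin{proof}
Under (R1) take $\psi=0$. Under (R2), by a partition of unity, we may assume that $v$ has compact support in a cylinder $B\times I$, where $B$ is an open ball with $\overline B\subset D$ and $I$ is a bounded open interval. Choose $\delta>0$ such that on $B$ the matrix $\fa$ belongs to the set $\mathbb S_\delta$ of symmetric matrices with eigenvalues in $[\delta,1/\delta]$. By \cite[Theorem 1.1]{DKL}, for $p>d+1$ and $v\in L^p$ the Bellman equation
\[
\partial_ru+\sup_{\alpha\in\mathbb S_\delta}\tfrac12\tr(\alpha\nabla^2u)=v\quad\text{in }B\times I
\]
has a solution with $u,\partial_ru,\nabla u,\nabla^2u\in L^p(B\times I)$. Then $\partial_ru+\frac12\tr(\fa\nabla^2u)\le v$. Since $p>d+2$, the functions $u$ and $\nabla u$ are locally bounded. Take $\psi\triangleq-\chi u$, where $\chi\in C_c^\infty(B\times I)$ is non-negative and equal to one on the support of $v$.
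\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual} \textup{(i)}]
The limit exists, because $s_\lambda$ increases with $\lambda$. Let $W$ be admissible for $s_\lambda(x)$ and let $P\in\cP_x$. Then $W(X_t,t)+\lambda A_t$ is a bounded submartingale up to $\tau_n$, and so
\[
W(x,0)\le P(\tau_n<\theta)+\lambda n\le P(A_\theta>n)+\lambda n .
\]
Letting $\lambda\downarrow0$ and then $n\to\infty$ gives $\lim_{\lambda\downarrow0}s_\lambda(x)\le1-m(x)$.

For the converse, apply Lemma \ref{lem:hb} with $\cV=C_c(G)\times\mathcal B$ and
\[
\ell(\phi)=\phi(x,0),\qquad\Lambda\phi=(\phi,-\cL\phi),\qquad
\cK=\{(u,v)\colon u\le1,\ v\le\lambda(\ff+e^{-r})\}.
\]
Here $\beta\le1$. Given $(u,v)\in\cV$, take $\psi$ from Lemma \ref{lem:slater}. Then $\Lambda(\delta\psi)-\delta(u,v)\in\cK$ for small $\delta$, since all these functions have compact support. We obtain Radon measures $\nu$ and $\mu$ with $\Gamma(u,v)=\int u\,d\nu+\int v\,d\mu$. The identity $\ell=\Gamma\circ\Lambda$ gives \eqref{eq:flow}, and $\Gamma\le\beta$ on $\cK$ gives $\nu(G)+\lambda\int\ff\,d\mu\le\beta$. So $(\mu,\nu)$ is a flow with finite energy, and $\beta\ge1-m(x)$ by Theorem \ref{thm:flow}.

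Finally, let $\Lambda\phi\in\cK$. Then $\cL(\phi-\lambda e^{-r})\ge-\lambda\ff$. Choose a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$, $\chi'\le1$ and $\chi(s)\ge s-\lambda$. Then $W\triangleq\chi(\phi-\lambda e^{-r})$ is admissible for $s_\lambda(x)$, and $W(x,0)\ge\phi(x,0)-2\lambda$. Hence $s_\lambda(x)\ge1-m(x)-2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual} \textup{(ii)}]
Put $u(y)\triangleq E^{P_y}[e^{-\lambda A_\theta}]$ and let $\beta_K$ be the supremum in the statement. Let $\phi$ be admissible for $K=\overline D_n\times[-n,n]$. Then $e^{-\lambda A_t}\phi(X_t,t)$ is a submartingale up to the exit time $\eta_n$ of $(X_t,t)$ from $D_n\times(-n,n)$. So $\beta_K\le E^{P_x}[e^{-\lambda A_{\eta_n}}]$, which tends to $u(x)$.

It remains to prove $\beta_K\ge u(x)$ for each $K$. Let $\cV=C(K)\times C(K)$ under (R1) and $\cV=C(K)\times L^p(K)$ under (R2), and set
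\[
\ell(\phi)=\phi(x,0),\qquad\Lambda\phi=(\phi,\lambda\ff\phi-\cL\phi)|_K,\qquad
\cK=\{(v_1,v_2)\colon v_1\le1,\ v_2\le0\}.
\]
A function $\phi_0\in\cC$ which equals $-e^{-r}$ near $K$ satisfies $\lambda\ff\phi_0-\cL\phi_0\le-e^{-r}$ on $K$. So the last hypothesis of Lemma \ref{lem:hb} holds with $\phi=\phi_0+\delta\psi$, where $\psi=0$ under (R1) and $\psi$ comes from Lemma \ref{lem:slater} under (R2). We obtain finite measures $\nu_0$ and $\mu$ on $K$ such that $\nu_0(K)\le\beta_K$ and such that $(\mu,\nu)$ is a flow from $x$, where $\nu\triangleq\nu_0+\lambda\ff\mu$. Test functions which equal $1$, respectively $r$, near $K$ show that
\[
\nu(K)=1,\qquad\mu(K)=\int r\,d\nu .
\]

Take $\xi$ and $\tau$ from Lemma \ref{lem:embed}, and let $\mu_\eps\le\mu$ be the expected occupation measure of $(\xi_s,s)$ up to $\tau$. As $\mu$ is carried by $K$ and the paths are continuous, a.s. $(\xi_s,s)$ stays in $K$ up to $\tau$. So $\tau$ is bounded and $\tau<\theta(\xi)$. The law $\nu_\eps$ of $(\xi_\tau,\tau)$ is a probability measure on $K$ with $\nu_\eps\le\nu+\nu'$. Hence $\nu_\eps\to\nu$ in total variation as $\eps\downarrow0$. Also $\mu_\eps\to\mu$ in total variation, because $\mu_\eps\le\mu$ and
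\[
\mu_\eps(K)=E[\tau]=\int r\,d\nu_\eps\to\mu(K).
\]
Along $\xi$ we have $A_\tau<\infty$ and
\[
e^{-\lambda(A_\theta-A_\tau)}-e^{-\lambda A_\theta}=\int_0^\tau\lambda\ff(\xi_s)e^{-\lambda(A_\theta-A_s)}ds .
\]
Taking expectations and using the strong Markov property gives $u(x)=\int u\,d\nu_\eps-\lambda\int\ff u\,d\mu_\eps$. In the limit,
\[
u(x)=\int u\,d\nu-\lambda\int\ff u\,d\mu=\int u\,d\nu_0\le\beta_K .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lyap}}\label{sec:pflyap}

Assume (b) and let $P\in\cP_x$. The process $V(X_t)+\int_0^th(X_s)ds-A_t$ is a local supermartingale on $[0,\theta)$. Stopped at $\tau_n$, it is bounded from below by $-n$, and so it converges a.s. to a finite limit. Therefore, a.s. on $\{A_\theta<\infty\}$, the process $V(X)$ is bounded and $\int_0^\theta h(X_s)ds<\infty$. The first property confines $X$ to a compact subset of $D$. Then $\theta=\infty$, and the second property fails. This proves (a).

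Now assume (a), so that $s_{1/4}\equiv1$ by Theorem \ref{thm:dual} (i). We call a function on $D$ \emph{regular} if it belongs to the class stated in (b).

\emph{Step 1: Removing the time variable.} We claim that for every compact $K\subset D$ there are a regular, compactly supported function $U$ and a continuous function $g\ge0$ such that
\begin{equation}\label{eq:U}
0\le U\le1\ \text{ and }\ LU\ge-\tfrac14\ff+g\ \text{ on }D,\qquad U>\tfrac34\ \text{ and }\ g>0\ \text{ on }K .
\end{equation}
By compactness there are $W_1,\dots,W_k\in\cC$ with $0\le W_i\le1$, $\cL W_i\ge-\ff/4$ and $\max_iW_i(\cdot,0)>7/8$ on $K$. Choose $T>0$ such that $W_i(\cdot,T)=0$ for all $i$. For $q>0$ define
\[
\Sigma(y)\triangleq\frac1{kT}\sum_{i=1}^k\int_0^Te^{qW_i(y,r)}dr,\qquad U\triangleq\frac1q\log\Sigma .
\]
Then $U$ is regular, it has compact support, and $0\le U\le1$. By uniform continuity of the $W_i$, we have $U>3/4$ on $K$ for large $q$.

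For fixed $y$, write $\operatorname{Av}$ for the average over $(i,r)$ with the probability weights $e^{qW_i}dr/(kT\Sigma)$. Then $\nabla U=\operatorname{Av}(\nabla W)$, and $\nabla^2U-\operatorname{Av}(\nabla^2W)$ is $q$ times the covariance matrix of $\nabla W$. Consequently,
\[
LU\ge\operatorname{Av}(LW)\ge-\tfrac14\ff-\operatorname{Av}(\partial_rW)
=-\tfrac14\ff+\frac1{qkT\Sigma}\sum_{i=1}^k\big(e^{qW_i(\cdot,0)}-1\big).
\]
The last term is the required $g$.

\emph{Step 2: Gluing.} Choose inductively compact sets $K_n\supseteq\overline D_n$ in $D$ and functions $U_n,g_n$ which satisfy \eqref{eq:U} for $K_n$, such that $K_n\cup\operatorname{supp}U_n$ lies in the interior of $K_{n+1}$. The functions $V_n\triangleq n+2(1-U_n)$ satisfy
\[
V_n\ge n,\qquad LV_n\le\tfrac12\ff,\qquad V_n<n+\tfrac12\text{ on }K_n,\qquad V_n=n+2\text{ near }\partial K_{n+1}.
\]
Let $\varrho$ be smooth and convex with $\varrho(s)=|s|$ for $|s|\ge1/2$, and set $\Xi(s,t)\triangleq\frac12(s+t-\varrho(s-t))$. The function $\Xi$ is concave, and its partial derivatives are non-negative with sum one. Moreover, $\Xi(s,t)\ge s\wedge t-\frac14$, and $\Xi(s,t)=s\wedge t$ if $|s-t|\ge1/2$. Define
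\[
V'\triangleq\Xi(V_1,V_2)\ \text{ on }K_2,\qquad V'\triangleq\Xi(V_n,V_{n+1})\ \text{ on }K_{n+1}\setminus K_n,\quad n\ge2 .
\]
Near $\partial K_{n+1}$ we have $V_{n+1}<n+\frac32$, while $V_n$ and $V_{n+2}$ are at least $n+2$. So both adjacent formulas give $V_{n+1}$ there, and $V'$ is regular. It is positive and tends to infinity at $\Delta$. By the properties of $\Xi$, we have $LV'\le\ff/2$.

Finally, choose $\eps_n>0$ with $\sum\eps_n\le1$, so small that $\sum\eps_nU_n$ converges in $C^\infty(D)$, respectively in $W^{2,p}_{\rm loc}(D)$, and that $h\triangleq\sum\eps_ng_n$ converges uniformly. Then $h$ is continuous and positive, and $V\triangleq V'+\sum\eps_n(1-U_n)$ satisfies $LV\le\frac34\ff-h$. This proves (b).\qed

\subsection{Proof of Proposition \ref{prop:leb}}

(i) Let $\rho_k$ be the minimum of $k$, the exit time from $D_k$, and the first time at which $\int_0^\cdot(\fn+|\fb+\fa\fc|)(X_s)ds$ exceeds $k$. Then $\rho_k\uparrow\theta$ almost everywhere for the measure $P\wedge Q$. Put $\fc_k\triangleq\fc\,\I_{\{|\fc|\le k\}}$ and
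\[
A^k\triangleq\int_0^{\cdot\wedge\rho_k}\langle\fc_k,\fa\fc_k\rangle(X_s)ds,\qquad
I^k\triangleq\int_0^{\cdot\wedge\rho_k}\langle\fc_k(X_s),dM_s\rangle .
\]
The process $M_{\cdot\wedge\rho_k}$ is a semimartingale under $P$ and under $Q$, and hence under $(P+Q)/2$. So $I^k$ has a version which serves for both measures, see \cite[Theorems II.3, II.14]{Pr}. Now $I^k$ is a $P$-martingale and $I^k-A^k$ is a $Q$-martingale, both with quadratic variation $A^k$.

Let $\tau$ be the first time at which $A^k$ reaches a level $l>0$. On $\{\tau<\infty\}$, at least one of $|I^k_\tau|$ and $|I^k_\tau-A^k_\tau|$ is at least $l/2$. By Chebyshev's inequality, $(P\wedge Q)(A^k_\infty\ge l)\le8/l$. Letting $k\to\infty$ and then $l\to\infty$ gives $(P\wedge Q)(A_\theta=\infty)=0$, which is the claim.

(ii) The local $P$-martingale $\int_0^{\cdot\wedge\tau_n}\langle\fc(X_s),dM_s\rangle$ on $[0,\theta)$ has quadratic variation at most $n$. It therefore extends to an $L^2$-bounded martingale, whose stochastic exponential defines a probability measure $P_n\sim P$. By Girsanov's theorem and $|\fa\fc|^2\le|\fa|\ff$, under $P_n$ the process $X_{\cdot\wedge\tau_n}$ is a solution up to $\tau_n$ for the coefficients $(\fa,\fb+\fa\fc)$. Let $Q_n\in\cQ_x$ be the law of an extension as in Lemma \ref{lem:std}. On $\{A_\theta\le n\}$ we have $\tau_n=\theta$, and the extension does not alter the path. Hence $Q_n\ge P_n(\,\cdot\cap\{A_\theta\le n\})$, and $Q\triangleq\sum_{n\ge1}2^{-n}Q_n\in\cQ_x$ has the required property.\qed

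\appendix
\section{Standard Facts on Martingale Problems}\label{app}

Let $\xi$ be a continuous adapted $D_\Delta$-valued process, absorbed in $\Delta$, on some filtered probability space. We call $\xi$ a \emph{solution process from $x$} if it has the properties which Definition \ref{def:mp} requires of $X$. We call it a \emph{solution up to} a stopping time $\tau$ if it has these properties with all integrands multiplied by $\I_{[0,\tau]}$. The following facts are proved in \cite[Sections 6.1, 6.2]{SV} for bounded coefficients. We explain why they hold for Borel coefficients.

\begin{lemma}\label{lem:std}
Assume \textup{(S)}.
\begin{enumerate}
\item[\textup{(i)}] The law of a solution process from $x$ belongs to $\cP_x$, and $\cP_x$ is closed under countable convex combinations.
\item[\textup{(ii)}] A solution up to $\tau$ coincides on $[0,\tau]$ with a solution process on an extension of the filtered space.
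\item[\textup{(iii)}] If the MP is well-posed, then $x\mapsto P_x$ is Borel, and every solution process is strong Markov with transition laws $(P_y)_{y\in D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_n$ be the minimum of $n$, the exit time from $D_n$, and the first time at which $\int_0^\cdot\fn(X_s)ds$ exceeds $n$. Definition \ref{def:mp} says that a.s. $X_0=x$ and $\rho_n\uparrow\theta$, and that the processes $M^i$ and $M^iM^j-\int_0^\cdot\fa_{ij}(X_s)ds$, stopped at $\rho_n$, are martingales. These stopped processes are bounded. Apart from the initial condition, the definition thus consists of countably many identities $E^P[F]=0$ with $F$ bounded and Borel. This gives (i), and it shows that $\{(x,P)\colon P\in\cP_x\}$ is a Borel set.

By the Jankov--von Neumann theorem there is a universally measurable selection $y\mapsto P_y\in\cP_y$. In the well-posed case it has a Borel graph and is therefore Borel. For (ii), on $\{\tau<\theta(\xi)\}$ continue the path after $\tau$ according to $P_{\xi_\tau}$. Conditioning at $\tau$ shows that the above identities hold for the resulting process.

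For (iii), let $\tau$ be a stopping time. By optional stopping and countability, on $\{\tau<\theta(\xi)\}$ the conditional law of $\xi_{\tau+\cdot}$ given the past at $\tau$ a.s. satisfies all the identities. Hence it equals $P_{\xi_\tau}$.
\end{proof}

\end{document}
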